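\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,latexsym,theorem,enumerate}
\usepackage[all]{xy}
{\theorembodyfont{\rmfamily}\newtheorem{example}{Example}[section]}
\newtheorem{prop}[example]{Proposition}
\newtheorem{thm}[example]{Theorem}
\newtheorem{cor}[example]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Fin{\mathsf{Fin}}
\def\op{^{\mathrm{op}}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cT{\mathcal{T}}
\def\Path{\mathrm{Path}}

\begin{document}
\title{Galois connections and the homotopy types\\ of finite double groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Double groupoids satisfying a filling condition are known to model homotopy 2-types. We use a Galois connection to resolve an arbitrary double groupoid by ones which satisfy this condition. This leads to a complete description of the homotopy types of finite double groupoids: they are the total spaces of fibrations with fibre $K(A,2)$, $A$ finite, over classifying spaces of finite complexes of finite groups. The realisation half of the theorem is proved for $n$-fold groupoids for all $n\geq2$. It gives a finite strict model for the homotopy colimit of any diagram of $\pi$-finite spaces on a finite poset.\footnote{2020 Maths Subject Classification: 18N10, 20L05, 55P15, 55R35}
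\end{abstract}

\section*{Introduction}

The purpose of this paper is to find the homotopy type of a double groupoid $D$ when no assumption is made on the existence of squares. The usual assumption is the {\em filling condition}, that every corner
\begin{equation}\label{corner}
\def\labelstyle{\textstyle}
\xymatrix{v\ar[r]^h\ar[d]_u\ar@{}[dr]|{\alpha}&\bullet\ar@{.>}[d]\\ \bullet\ar@{.>}[r]&\bullet}
\end{equation}
formed by a vertical arrow $u$ and a horizontal arrow $h$ is completed by some square $\alpha$. Natural examples need not satisfy it. For the homotopy double groupoid $\rho(q)$ of a map $q$, introduced by Brown and Janelidze \cite{BJ}, it fails already when $q$ is the identification map $[0,1]\to S^1$. Those authors point out how little is known about double groupoids in general, and that the theory of \cite{BM}, which depends on fillers, is of little help for theirs.

We give a structure theorem for all double groupoids (Theorem \ref{structure}), and determine exactly which spaces occur as the classifying space $BD$ of a finite one. To state the answer, recall that a space is {\em $\pi$-finite} if it has finitely many components, each with finitely many non-zero homotopy groups, all finite. For $n\geq2$, a {\em finite $n$-diagram} will mean a functor $F$ from a finite poset to spaces such that:\\
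(i) each $F(p)$ is a $\pi$-finite $n$-type; and\\
(ii) each map $F(p)\to F(q)$ is bijective on $\pi_n$ and injective on $\pi_{n-1}$, at all base points.\\
A {\em finite orbispace} will mean the homotopy colimit of a finite 2-diagram whose values are 1-types. These are the classifying spaces of finite complexes of finite groups \cite{BH}. They include all finite complexes and the classifying spaces of all compact orbifolds. A double groupoid is {\em slim} if each square is determined by its boundary.

\begin{mainthm}\label{A}
The following conditions on a space $X$ are equivalent:
\begin{enumerate}[(a)]
\item $X\simeq BD$ for a finite double groupoid $D$;
\item $X$ is the homotopy colimit of a finite $2$-diagram;
\item there is a map from $X$ to a finite orbispace whose homotopy fibres are spaces $K(A,2)$ with $A$ finite.
\end{enumerate}
Further, $X\simeq BD$ for a finite slim double groupoid $D$ if and only if $X$ is a finite orbispace.
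\end{mainthm}

The implication from (b) to (a) holds in every dimension.

\begin{mainthm}\label{B}
Let $n\geq2$. The homotopy colimit of a finite $n$-diagram is the classifying space of a finite $n$-fold groupoid.
\end{mainthm}

We do not prove the converse of Theorem \ref{B} for $n\geq3$, and leave it as a problem.

Theorem \ref{A} shows that finite double groupoids model much more than 2-types. For instance there is a finite double groupoid whose classifying space is $K(SL_n(\Z),1)$. It also imposes strong restrictions. A finite slim double groupoid has finitely generated mod $\ell$ cohomology ring. The suspension of $\mathbb{R}P^\infty$ is modelled by a finite triple groupoid but by no finite double groupoid. A connected space with $\pi$-finite universal cover is modelled by a finite double groupoid if and only if it is a 2-type whose fundamental group acts properly and cocompactly on a contractible complex (Theorem \ref{truncated}).

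The idea of the proof is to treat the failure of the filling condition as a source of structure. The relation `the corner \eqref{corner} can be filled' defines a Galois connection between sets of vertical and sets of horizontal arrows at $v$. Its closed pairs can be transported along their own arrows, and so are the objects of a new double groupoid, in which all corners can be filled. Chains of closed pairs tell us how to glue the components of this double groupoid together to recover $BD$.

We now indicate the relation with earlier work. Loday showed that cat$^n$-groups model connected $(n+1)$-types \cite{Lo}, and Ellis gave finite algebraic models for connected $\pi$-finite spaces \cite{El}. Blanc and Paoli modelled all $n$-types by a special class of $n$-fold groupoids \cite{BP}. In dimension two the closest result is that of Cegarra, Heredia and Remedios \cite{CHR}: double groupoids with the filling condition have 2-types as classifying spaces, and model all 2-types. In each of these theories the classifying spaces are truncated.

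On the algebraic side, Brown and Mackenzie described a class of double groupoids by core diagrams \cite{BM}. Andruskiewitsch and Natale showed that every double groupoid is an extension of a slim one by a bundle of abelian groups, and described the slim ones with the filling condition \cite{AN}. The fibre $K(A,2)$ in Theorem \ref{A} corresponds to their bundle.

Several known ideas enter our proofs. Closed pairs are those of a polarity in the sense of Birkhoff \cite{Bi}. For a constant diagram of points, our realisation reduces to the method of Dowker for relations \cite{Do}. Maps defined on joins are used to construct multiple groupoids in \cite{CHR,BP}, and iterated kernel pairs appear in \cite{Lo,BJ}. The cohomological argument of Proposition \ref{quillen} is Quillen's \cite{Qu}.

\section{Arrays and classifying spaces}

Spaces are considered up to weak homotopy equivalence, and we use simplicial sets when convenient. A $(-2)$-type is a contractible space, and a $(-1)$-type is an empty or contractible space. A map is {\em $t$-truncated} if its homotopy fibres are $t$-types. Thus condition (ii) above says that the maps of $F$ are $(n-2)$-truncated. We call a 0-truncated map a {\em covering}. For $t\geq-1$, a $t$-truncated map induces $(t-1)$-truncated maps between the spaces $\Path(x,y)$ of paths with given end points.

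Let $\Fin$ be a skeleton of the category of non-empty finite sets. For a functor $W$ from $\Fin\op$ to spaces and $s_0\in S$, the {\em Segal map} goes from $W(S)$ to the homotopy fibre product over $W(\{s_0\})$ of the spaces $W(\{s_0,s\})$, $s\neq s_0$. A groupoid $G$ is the same as a set-valued functor with bijective Segal maps: $G(S)$ is the set of morphisms to $G$ from the indiscrete groupoid on $S$. In the same way an {\em $n$-fold groupoid} is a functor
$$D:(\Fin^n)\op\to\mathsf{Sets}$$
whose Segal maps in each variable are bijective. It is {\em finite} if its values are finite. Its classifying space is $BD=\hocolim D$.

We shall use the following standard facts; see \cite[Chapters XI, XII]{BK}, \cite{Pu} and \cite[Sections 6.1, 6.2.3]{Lu}.
\begin{itemize}
\item[(H1)] Homotopy colimits commute with each other. They are unchanged by composition with a functor $u$ for which all the categories $c\downarrow u$ are contractible. Such a functor is called {\em final}. Right adjoints are final.
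\item[(H2)] If $E\to Y$ is a surjective Kan fibration and $E^S_Y$ is its $S$-fold fibre power, then $\hocolim_S E^S_Y\simeq Y$.
\item[(H3)] If the Segal maps of $W$ are equivalences, then $W(\{0,1\})$ is the homotopy fibre product of $W(\{0\})$ and $W(\{1\})$ over $\hocolim W$.
\item[(H4)] Homotopy colimits are preserved by homotopy pullback. If all the naturality squares of $F\to G$ are homotopy pullbacks, then $F(p)$ is the homotopy pullback of $\hocolim F\to\hocolim G$ to $G(p)$.
\end{itemize}
The functor $\Delta\op\to\Fin\op$ is final, since the nerve of an indiscrete groupoid is contractible. So $BD$ is the usual realisation of the multiple nerve.

Let $D$ be a double groupoid. We write $\circ_1$ and $\circ_2$ for vertical and horizontal composition of squares, and compose arrows from left to right. The elements of $D(I,J)$ are called {\em arrays}, with rows $I$ and columns $J$. Once an entry $(i_0,j_0)$ is chosen, the Segal conditions say that an array is freely determined by:
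\begin{itemize}
\item the object $v$ at this entry;
\item vertical arrows $u_i$ and horizontal arrows $h_j$ with source $v$, for $i\neq i_0$ and $j\neq j_0$;
\item squares $\alpha_{ij}$ with left side $u_i$ and top $h_j$.
\end{itemize}
We write $K_v$ for the group of squares all of whose sides are identities at $v$. It is trivial if $D$ is slim.

\section{The Galois connection of a double groupoid}

Let $D$ be any double groupoid and $v$ an object. For a vertical arrow $u$ and a horizontal arrow $h$ with source $v$, write $u\sim h$ if the corner \eqref{corner} can be filled. For sets $U$ of such vertical arrows and $H$ of such horizontal arrows put
$$U^\perp=\{h\mid u\sim h\text{ for all }u\in U\},\qquad H^\perp=\{u\mid u\sim h\text{ for all }h\in H\}.$$
A {\em closed pair} at $v$ is a pair $c=(U,H)$ with $H=U^\perp$ and $U=H^\perp$. Because of the identity squares, both $U$ and $H$ contain the identity. We order closed pairs by inclusion of $U$, which is the same as reverse inclusion of $H$.

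For $h\in H$ and $u\in U$ define
\begin{align*}
c\cdot h&=(h_*U,\;h^{-1}H),& h_*U&=\{\text{right sides of squares with top $h$ and left side in $U$}\},\\
c\cdot u&=(u^{-1}U,\;u_*H),& u_*H&=\{\text{bottoms of squares with left side $u$ and top in $H$}\}.
\end{align*}

\begin{prop}\label{transport}
Let $c=(U,H)$ be a closed pair.
\begin{enumerate}[(a)]
\item $c\cdot h$ and $c\cdot u$ are closed pairs.
\item $c\cdot1=c$. If $h\in H$, then $h^{-1}\in h^{-1}H$, and $(c\cdot h)\cdot k=c\cdot(hk)$ for all $k\in h^{-1}H$. If $c<c'$ and $h$ belongs to both pairs, then $c\cdot h<c'\cdot h$. The same statements hold for vertical arrows.
\item If a square $\alpha$ has left side $u\in U$, top $h\in H$, right side $u'$ and bottom $h'$, then $u'\in h_*U$, $h'\in u_*H$ and $(c\cdot h)\cdot u'=(c\cdot u)\cdot h'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose a square has left side $u$, top $h$ and right side $u'$. Horizontal composition with this square and with its inverse shows that
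\begin{equation}\label{shift}
u\sim k\iff u'\sim h^{-1}k
\end{equation}
for every horizontal arrow $k$ with source $v$. Every $u\in U$ is the left side of a square with top $h$, so \eqref{shift} gives $(h_*U)^\perp=h^{-1}H$.

Conversely let $u'\in(h^{-1}H)^\perp$. Since $1\in H$, we have $u'\sim h^{-1}$. Inverting a filler gives a square with top $h$ and right side $u'$. By \eqref{shift} its left side lies in $H^\perp=U$. Hence $(h^{-1}H)^\perp=h_*U$. The vertical case is symmetric.

(b) A closed pair is determined by either of its two sets, and these statements are clear for the set $h^{-1}H$.

(c) The first two statements hold by definition. The map $\beta\mapsto\alpha\circ_1\beta$ is a bijection from the squares with top $h'$ and left side in $u^{-1}U$ to the squares with top $h$ and left side in $U$. It multiplies right sides by $u'$. So $h'_*(u^{-1}U)=u'^{-1}h_*U$, and the two closed pairs are equal.
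\end{proof}

A {\em $k$-flag} at $v$ is a chain $c=(c_0<\dots<c_k)$ of closed pairs $c_i=(U_i,H_i)$ at $v$. Thus $U_0$ is the least of the sets $U_i$, and $H_k$ is the least of the sets $H_i$. Define $D^k$ as follows:
\begin{itemize}
\item the objects are the $k$-flags, at all objects of $D$;
\item the vertical arrows with source $c$ are the elements $u\in U_0$, and the target of $u$ is the flag $c\cdot u$ obtained by transporting every term;
\item the horizontal arrows with source $c$ are the elements $h\in H_k$, with target $c\cdot h$;
\item the squares with top left corner $c$ are all the squares of $D$ with left side in $U_0$ and top in $H_k$.
\end{itemize}
By Proposition \ref{transport}, the compositions of $D$ make $D^k$ a double groupoid. It satisfies the filling condition, since $H_k\subseteq H_0=U_0^\perp$. Omitting a term of a flag can only enlarge the sets of arrows, and so we obtain a semisimplicial double groupoid augmented over $D$:
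\begin{equation}\label{resolution}
\xymatrix{\cdots\;D^2\ar@<1ex>[r]\ar[r]\ar@<-1ex>[r]&D^1\ar@<0.6ex>[r]\ar@<-0.6ex>[r]&D^0\ar[r]&D.}
\end{equation}

\begin{prop}\label{resolves}
The augmentation induces an equivalence from the realisation of the semisimplicial space $k\mapsto BD^k$ to $BD$.
\end{prop}

\begin{proof}
Let $x\in D(I,J)$ be given by data $(v,u_i,h_j,\alpha_{ij})$ at a chosen entry. Let $\Pi(x)$ be the poset of closed pairs $(U,H)$ at $v$ such that $U$ contains all the $u_i$ and $H$ contains all the $h_j$. Applying the description of arrays to $D^k$, we see that the lifts of $x$ to $D^k(I,J)$ correspond to the chains $c_0<\dots<c_k$ in $\Pi(x)$. This correspondence respects the face maps.

Put $U=\{h_j\mid j\neq j_0\}^\perp$. The squares $\alpha_{ij}$ show that $U$ contains all the $u_i$. Hence $(U,U^\perp)$ is a greatest element of $\Pi(x)$, and the order complex of $\Pi(x)$ is contractible. So the realisation of $k\mapsto D^k(I,J)$ maps by an equivalence to the set $D(I,J)$. Now take the homotopy colimit over $(I,J)$ and use (H1).
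\end{proof}

\section{What is the homotopy type of a double groupoid?}

We first need the homotopy type of the terms of \eqref{resolution}. The homotopy groups in the next proposition were found in \cite{CHR}. We include a short proof because we also need the naturality of the fibre sequence.

Let $Q$ be a double groupoid, with vertical groupoid $V$. For an object $v$, let $\Phi_v$ be the groupoid whose objects are the horizontal arrows with source $v$, and whose morphisms are the squares with left side $1_v$, composed vertically. Taking right sides gives a functor $\Phi_v\to V$.

\begin{prop}\label{filling}
If $Q$ satisfies the filling condition, there is a natural homotopy fibre sequence
$$B\Phi_v\to BV\to BQ.$$
Hence $BQ$ is a $2$-type with $\pi_2(BQ,v)=K_v$. It is $\pi$-finite if $Q$ is finite.
\end{prop}

\begin{proof}
Let $G(J)$ be the groupoid $Q(-,J)$, so that $G(\{0\})=V$. The filling condition says that $G(\{0,1\})\to G(\{0\})$ is a fibration of groupoids. Its fibre over $v$ is $\Phi_v$. The strict fibre products in the Segal condition for $G$ are therefore homotopy fibre products, and (H3) applies to $J\mapsto BG(J)$. This gives the fibre sequence.

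Since $B\Phi_v$ and $BV$ are 1-types and $BV\to BQ$ is onto on components, $BQ$ is a 2-type. The group $\pi_2(BQ,v)$ is the kernel of $\pi_1(\Phi_v,1_v)\to\pi_1(V,v)$, which is $K_v$. The last statement also follows from the exact sequence.
\end{proof}

\begin{thm}\label{structure}
For every double groupoid $D$, the space $BD$ is the realisation of the semisimplicial space $k\mapsto BD^k$. Each $BD^k$ is a $2$-type, whose second homotopy group at a flag at $v$ is $K_v$. All the face maps are coverings.
\end{thm}

\begin{proof}
By Propositions \ref{resolves} and \ref{filling}, only the last statement remains. Let $Q'=D^k\to Q=D^{k-1}$ be a face map, and let $c$ be an object of $Q'$. Write $\Phi'\to V'$ and $\Phi\to V$ for the functors of Proposition \ref{filling} at $c$ and at its image.

The map on $\pi_2$ is the identity of $K_v$. The functor $V'\to V$ is faithful. A square of $D$ with left side an identity and top in $H_k$ belongs to $Q'$, and its bottom is again in $H_k$. So $\Phi'\to\Phi$ is the inclusion of a union of components. Consider the diagram with exact rows
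$$\xymatrix{\pi_1\Phi'\ar[r]\ar[d]_\cong&\pi_1V'\ar[r]\ar[d]&\pi_1BQ'\ar[r]\ar[d]&\pi_0\Phi'\ar[d]\\
\pi_1\Phi\ar[r]&\pi_1V\ar[r]&\pi_1BQ\ar[r]&\pi_0\Phi,}$$
whose second and fourth vertical maps are injective. Let $g\in\pi_1BQ'$ have trivial image in $\pi_1BQ$. Then $g$ maps to the base point of $\pi_0\Phi'$, so it comes from some $g'\in\pi_1V'$. The image of $g'$ in $\pi_1V$ comes from $\pi_1\Phi$. Hence $g'$ comes from $\pi_1\Phi'$, and $g=1$. Thus the face map is injective on $\pi_1$.
\end{proof}

\begin{cor}\label{onlyif}
If $D$ is finite, then $BD$ is the homotopy colimit of a finite $2$-diagram. If $D$ is also slim, then $BD$ is a finite orbispace.
\end{cor}

\begin{proof}
The $D^k$ are finite, and there is a $d$ such that they are empty for $k>d$. We pass to the barycentric subdivision of $k\mapsto BD^k$. Let $P$ be the poset of non-empty subsets of $\{0,\dots,d\}$ under reverse inclusion. For $T=\{k_0<\dots<k_r\}$ let $F(T)$ be the disjoint union of copies of $BD^{k_r}$, one for each chain of faces $\sigma_0\subset\dots\subset\sigma_r=\Delta^{k_r}$ with $\dim\sigma_i=k_i$. For $T'\subseteq T$, the map $F(T)\to F(T')$ omits terms of the chain and restricts to the largest remaining face. Then $\hocolim F$ is the subdivided realisation, and $F$ is a finite 2-diagram by Theorem \ref{structure}. If $D$ is slim, all the $K_v$ are trivial and the values of $F$ are 1-types.
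\end{proof}

\section{The multiple groupoid of a diagram of spaces}

Let $n\geq2$, and let $F$ be a finite $n$-diagram on a poset $P$. We shall construct functors $W_m$ from $(\Fin^m)\op$ to spaces, for $1\leq m\leq n$, all with homotopy colimit $\hocolim F$. Each step will lower both the dimension of the homotopy groups and the failure of the Segal condition by one. The last functor will be an $n$-fold groupoid.

We may assume that each $F(p)$ is a Kan complex with finitely many simplices in each degree. To see this, start with singular complexes and choose a subfunctor $F'$, treating the elements of $P$ in an order which extends the given one. In degree $k$ of $F'(p)$ we put the images of the $F'(q)$ for $q<p$, and the degeneracies of the simplices already chosen. We add one representative of each homotopy class rel boundary of $k$-simplices whose boundary has already been chosen. There are finitely many such classes, since $F(p)$ is $\pi$-finite. As in the construction of minimal complexes \cite[Section 9]{Ma}, $F'(p)$ is a deformation retract of $F(p)$.

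For a simplex $y$ of $F(p)$ and $p\leq q$, we write $y|q$ for its image in $F(q)$. For a vertex $b$ of a Kan complex $Y$, the slice $Y_{b/}$ has as $k$-simplices the $(k+1)$-simplices of $Y$ with initial vertex $b$. It is contractible, and $Y_{b/}\to Y$ is a Kan fibration. Chains in $P$ are taken to be non-empty.

Let $K=S_1*\dots*S_m$ be the join of non-empty finite discrete sets, or the join of such a complex with a simplex. The vertices of each simplex of $K$ are ordered as the factors are. A {\em labelling} of $K$ consists of:
\begin{itemize}
\item an element $p_s\in P$ for each $s\in S_1$, such that $\sigma=\{p_s\mid s\in S_1\}$ is a chain;
\item a chain $\tau_s\supseteq\sigma$ for each of the other vertices $s$.
\end{itemize}
The {\em level} of a simplex $\lambda$ is $p_s$ if $\lambda$ has a vertex $s\in S_1$, and is the least element of $\bigcap_{s\in\lambda}\tau_s$ otherwise. The level of a face is at most the level of the simplex. A {\em labelled map} $f$ on $K$ consists of a labelling and, for each simplex $\lambda$ of level $p$, a simplex $f(\lambda)$ of $F(p)$ of the same dimension, such that $d_if(\lambda)=f(d_i\lambda)|p$.

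For a labelled map $f$ on $K=S_1*\dots*S_m$, let $Z(f)$ be the simplicial set whose $k$-simplices are the extensions of $f$ to $K*\Delta^k$ in which all the vertices of $\Delta^k$ have label $\sigma$. A simplex meeting $\Delta^k$ but not $S_1$ then has level $\min\sigma$. Put
$$W_m(S_1,\dots,S_m)=\coprod_fZ(f).$$
This is a contravariant functor of the $S_j$ by composition. For a map $S_1'\to S_1$ the chain $\sigma$ may become a smaller chain $\sigma'$, and we then also map the values on the simplices just mentioned from $F(\min\sigma)$ to $F(\min\sigma')$. Each $W_m(S_1,\dots,S_m)$ is finite in each degree.

We begin with $W_1$. A labelled map on $S$ is a family $C=(p_s,b_s)_{s\in S}$ in which $b_s$ is a vertex of $F(p_s)$ and the $p_s$ form a chain $\sigma$. We have a pullback
\begin{equation}\label{Z}
\xymatrix{Z(C)\ar[r]\ar[d]&\prod_sF(p_s)_{b_s/}\ar[d]\\ F(\min\sigma)\ar[r]&\prod_sF(p_s).}
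\end{equation}
So $Z(C)$ is a Kan complex. Up to natural equivalence it is the space of families $(z,\gamma_s)$, where $z\in F(\min\sigma)$ and $\gamma_s$ is a path in $F(p_s)$ from $b_s$ to $z|p_s$.

\begin{prop}\label{W1}
The values of $W_1$ are $(n-1)$-types, and its Segal maps are $(n-3)$-truncated.
\end{prop}

\begin{proof}
Choose $k\in S$ with $p_k=\min\sigma$. The space of pairs $(z,\gamma_k)$ is contractible. Hence $Z(C)$ is equivalent to the product of the spaces $\Path(b_k|p_s,b_s)$ for $s\neq k$, and is an $(n-1)$-type.

Fix $s_0\in S$, and write $Z_T$ for the space $Z$ of the restriction of $C$ to $T\subseteq S$. The space $Z_{\{s_0\}}$ is contractible. The target of the Segal map is a disjoint union indexed by families $(p_s,b_s)$ in which each $p_s$ is comparable with $p_{s_0}$. If the $p_s$ do not form a chain, the homotopy fibres over that summand are empty, which is allowed since $n-3\geq-1$. Otherwise we have to consider the map from $Z(C)$ to the homotopy fibre product over $Z_{\{s_0\}}$ of the $Z_{\{s_0,s\}}$.

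Both sides project to $Z_{\{s_0,k\}}$, where possibly $k=s_0$. Over a point $(z,\gamma_{s_0},\gamma_k)$, the map of homotopy fibres is the product, for $s\neq s_0,k$, of maps
$$\theta_s:\Path(b_s,z|p_s)\longrightarrow\big(\text{homotopy fibre of }Z_{\{s_0,s\}}\to Z_{\{s_0\}}\big).$$
If $p_{s_0}\leq p_s$, this homotopy fibre is $\Path(b_s,z|p_s)$ and $\theta_s$ is the identity. If $p_s<p_{s_0}$, it is
$$Z_{\{s_0,s\}}\simeq\Path(b_s|p_{s_0},b_{s_0})\simeq\Path(b_s|p_{s_0},z|p_{s_0}),$$
the second equivalence being composition with $\gamma_{s_0}$. In this case $\theta_s$ is the map of path spaces induced by the $(n-2)$-truncated map $F(p_s)\to F(p_{s_0})$. So every $\theta_s$ is $(n-3)$-truncated, and the result follows.
\end{proof}

\begin{prop}\label{colimit}
$\hocolim W_1\simeq\hocolim F$.
\end{prop}

\begin{proof}
Let $\cT$ be the poset of pairs of chains $\sigma\subseteq\tau$ in $P$, where $(\sigma,\tau)\leq(\sigma',\tau')$ means $\sigma\subseteq\sigma'\subseteq\tau'\subseteq\tau$. For a family $C$ whose labels lie in $\tau$, define $Z^\tau(C)$ by \eqref{Z} with $F(\min\tau)$ in the lower left corner. Let $W_{\sigma,\tau}(S)$ be the disjoint union of the $Z^\tau(C)$ over all families $C$ indexed by $S$ whose labels lie in $\sigma$. This is a functor on $\cT\times\Fin\op$. We compute its homotopy colimit in two ways.

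Fix $S$ and a family $C$, with set of labels $\sigma_0$. The summand $Z^\tau(C)$ is present exactly on the subposet $\cT_C=\{(\sigma,\tau)\mid\sigma_0\subseteq\sigma\}$, which is closed upwards, and it depends only on $\tau$. The projection from $\cT_C$ to the poset of chains $\tau\supseteq\sigma_0$, ordered by reverse inclusion, has the left adjoint $\tau\mapsto(\sigma_0,\tau)$. So it is final. The latter poset has the terminal object $\sigma_0$, at which the value is $Z(C)$. Therefore
$$\hocolim_{(\sigma,\tau)}W_{\sigma,\tau}(S)\simeq W_1(S),$$
naturally in $S$.

Now fix $(\sigma,\tau)$. Then $W_{\sigma,\tau}(S)$ is the $S$-fold fibre power of the surjective Kan fibration
$$\coprod_{p\in\sigma}\;\coprod_{b\in F(p)_0}F(\min\tau)\times_{F(p)}F(p)_{b/}\longrightarrow F(\min\tau).$$
By (H2) its homotopy colimit over $S$ is $F(\min\tau)$.

It remains to see that $(\sigma,\tau)\mapsto\min\tau$ is a final functor $\cT\to P$. The category under $p$ is the poset of intervals in the poset of chains of $P_{\geq p}$. Its order complex is a subdivision of that of $P_{\geq p}$, which is a cone.
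\end{proof}

To pass from $W_m$ to $W_{m+1}$, let $R_m(S_1,\dots,S_m)$ be the finite set of all labelled maps on $S_1*\dots*S_m*\{\ast\}$, with any label $\tau_\ast\supseteq\sigma$. This functor is an $m$-fold groupoid. Indeed, an element is an $S_j$-indexed family of elements with $S_j$ replaced by a point, all having the same restriction to the join of the other factors. For $j=1$ the labels $p_s$ automatically form a chain, since they all lie in $\tau_\ast$. Thus in each variable $R_m$ is the nerve of an equivalence relation.

An element $r$ of $R_m$ determines a vertex $\bar r$ of $W_m$: map its values on the simplices which contain $\ast$ and do not meet $S_1$ into $F(\min\sigma)$. This is natural. Every vertex arises in this way, by taking $\tau_\ast=\sigma$. Put
$$E_m=\coprod_{r\in R_m}(W_m)_{\bar r/}.$$
A labelled map on $S_1*\dots*S_m*S$ is a labelled map $f$ on $S_1*\dots*S_m$ together with a family $(r_s)_{s\in S}$ of elements of $R_m$ extending $f$. Since $S$ is discrete, to extend it over $\Delta^k$ is to give a $k$-simplex of $Z(f)$ and a lift of this simplex to each slice $Z(f)_{\bar r_s/}$. Hence
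\begin{equation}\label{cech}
W_{m+1}(S_1,\dots,S_m,S)=(E_m)^S_{W_m}(S_1,\dots,S_m).
\end{equation}
It follows by induction that the values of $W_m$ are Kan complexes, that $E_m\to W_m$ is a surjective Kan fibration, and that $E_m\to R_m$ is an equivalence.

\begin{prop}\label{descent}
For $1\leq m\leq n$, the values of $W_m$ are $(n-m)$-types, its Segal maps in every variable are $(n-m-2)$-truncated, and $\hocolim W_m\simeq\hocolim F$.
\end{prop}

\begin{proof}
The case $m=1$ is Propositions \ref{W1} and \ref{colimit}. Suppose the result holds for some $m<n$. The fibre power in \eqref{cech} is a homotopy fibre power. By (H1) and (H2), $W_{m+1}$ has the same homotopy colimit as $W_m$. Its Segal maps in the last variable are equivalences.

The map from $W_{m+1}$ to the $S$-fold product of $R_m$ has discrete target, and its homotopy fibres are products of path spaces in $W_m$. So the values of $W_{m+1}$ are $(n-m-1)$-types.

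Let $W_m\to W'$ be a Segal map in one of the first $m$ variables. The corresponding Segal map of $E_m$ is an equivalence, because $R_m$ is an $m$-fold groupoid. Since homotopy limits commute, the corresponding Segal map of $W_{m+1}$ is the map from the homotopy fibre power of $E_m$ over $W_m$ to its homotopy fibre power over $W'$. This is a homotopy pullback of the diagonal
$$W_m\longrightarrow W_m\times^h_{W'}\dots\times^h_{W'}W_m.$$
The homotopy fibres of this diagonal are products of path spaces in the homotopy fibres of $W_m\to W'$. They are therefore $(n-m-3)$-types.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B} }
By Proposition \ref{descent}, the values of $W_n$ are equivalent to finite sets and its Segal maps are equivalences. So $D=\pi_0W_n$ is a finite $n$-fold groupoid, and $BD\simeq\hocolim W_n\simeq\hocolim F$.\hfill$\Box$

\begin{cor}\label{all}
For $k\geq0$, the homotopy colimit of any diagram of $\pi$-finite $k$-types on a finite poset is the classifying space of a finite $(k+2)$-fold groupoid.
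\end{cor}

\begin{proof}
Every map between $k$-types is $k$-truncated, so the diagram is a finite $(k+2)$-diagram.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A} }
The equivalence of (a) and (b) follows from Corollary \ref{onlyif} and Theorem \ref{B}.

Suppose (b) holds for a diagram $F$, and let $G(p)$ be the classifying space of the fundamental groupoid of $F(p)$. Then $\hocolim G$ is a finite orbispace. The maps of $F$ are bijective on $\pi_2$, so the naturality squares of $F\to G$ are homotopy pullbacks. Now (H4) gives (c).

Conversely, let $X\to\hocolim G$ be as in (c), and let $F(p)$ be the homotopy pullback of $X$ to $G(p)$. Its homotopy groups show that it is a $\pi$-finite 2-type. The maps of $F$ are pullbacks of coverings, and $\hocolim F\simeq X$ by (H4). This proves (b).

For the last statement, one direction is in Corollary \ref{onlyif}. For the other, suppose that the values of $F$ are 1-types. The first paragraph of the proof of Proposition \ref{W1} shows that the values of $W_1$ are 0-types. By \eqref{cech}, each $Z(f)$ in $W_2$ is then empty or contractible. So a square of $\pi_0W_2$ is determined by its labelled map on $\{0,1\}*\{0,1\}$, that is, by its four corners. Hence $\pi_0W_2$ is slim.\hfill$\Box$

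\section{Geometric consequences}

Theorem \ref{A} allows us to apply methods of equivariant cohomology to double groupoids. Cohomology in this section has coefficients in $\F_\ell$, where $\ell$ is a prime.

\begin{prop}\label{quillen}
Let $G$ be a diagram of $1$-types and coverings on a finite poset. Suppose that the fundamental groups of all the components of the $G(p)$ have order dividing $N$. Put $Y=\hocolim G$.
\begin{enumerate}[(a)]
\item An element of $H^*(Y)$ which restricts to zero on every $G(p)$ is nilpotent.
\item If $\ell$ divides the order of one of these groups, then $H^*(Y)$ has a non-nilpotent element of positive degree.
\item If each $G(p)$ has finitely many components, then $H^*(Y)$ is a finitely generated algebra.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $Y$ by the inverse images of the skeleta of the order complex of the poset. The resulting spectral sequence has finitely many columns, is multiplicative, and has $E_2^{s,t}=\lim^sH^t(G(p))$. This gives (a). It also shows that each element of even degree in $\lim H^*(G(p))$ has a power which comes from $H^*(Y)$, since every differential vanishes on $\ell$-th powers.

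On a component $BH$ of $G(p)$, take $N/|H|$ copies of the complex regular representation of $H$. These representations are compatible with restriction along injective homomorphisms. So their Chern classes define elements $c_1,\dots,c_N$ of $\lim H^*(G(p))$. Choose $y_i\in H^*(Y)$ restricting to a power of $c_i$.

On a subgroup of order $\ell$ the total Chern class is $(1-x^{\ell-1})^{N/\ell}$, where $x$ is a non-nilpotent class of degree 2. This proves (b).

By the theorem of Venkov (see \cite{Qu}), the cohomology of a finite group is a finitely generated module over the subring generated by the Chern classes of a faithful representation. In case (c), $E_1$ is therefore a finitely generated module over the Noetherian ring $\F_\ell[y_1,\dots,y_N]$. Hence so are $E_\infty$ and $H^*(Y)$.
\end{proof}

\begin{cor}
If $D$ is a finite slim double groupoid, then $H^*(BD)$ is a finitely generated algebra.\hfill$\Box$
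\end{cor}

Call a simplicial action of a group $\Gamma$ on a simplicial complex $E$ {\em proper and cocompact} if the stabilisers of simplices are finite and there are finitely many orbits of simplices.

\begin{prop}\label{borel}
For such an action, the Borel construction $E_{h\Gamma}$ is the classifying space of a finite slim double groupoid.
\end{prop}

\begin{proof}
For a non-empty subset $T\subseteq\{0,\dots,\dim E\}$, let $G(T)$ be the Borel construction on the $\Gamma$-set of chains of simplices whose set of dimensions is $T$. These spaces form a finite 2-diagram of 1-types, whose homotopy colimit is the Borel construction on the barycentric subdivision of $E$. Apply Theorem \ref{A}.
\end{proof}

We can now say which spaces with finitely many homotopy groups occur, when the higher ones are finite. We need the following special case of a theorem of Grodal \cite{Gr}: {\em if a simply connected $\pi$-finite space has non-zero reduced mod $\ell$ cohomology, then its cohomology contains arbitrarily large algebraically independent sets of homogeneous elements.}

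\begin{thm}\label{truncated}
Let $X$ be a connected space whose universal cover is $\pi$-finite. Then $X$ is the classifying space of a finite double groupoid if and only if $\pi_iX=0$ for all $i\geq3$ and $\pi_1X$ acts properly and cocompactly on a contractible complex.
\end{thm}

\begin{proof}
Put $\Gamma=\pi_1X$. If the two conditions hold, then $B\Gamma$ is a finite orbispace by Proposition \ref{borel}, and $X\to B\Gamma$ satisfies (c) of Theorem \ref{A}.

Conversely, let $X\to Y=\hocolim G$ be as in Theorem \ref{A}(c). Then $\pi_1Y=\Gamma$, and the universal cover $\widetilde Y$ is $\pi$-finite. Let $\widetilde G(p)$ be the pullback of $\widetilde Y$ to $G(p)$. Then $\widetilde Y\simeq\hocolim\widetilde G$, and Proposition \ref{quillen} applies to $\widetilde G$.

Only finitely many isomorphism classes of groups $H$ occur as fundamental groups of components of the $\widetilde G(p)$. For each there are only finitely many homotopy classes of maps $BH\to\widetilde Y$, by obstruction theory. By Proposition \ref{quillen}(a), there is thus a homomorphism from $H^*(\widetilde Y)$ to a finite product of rings $H^*(BH)$ whose kernel consists of nilpotent elements. It is injective on every polynomial subalgebra. The product is finitely generated, so the number of variables of such a subalgebra is bounded.

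By Grodal's theorem, $\widetilde Y$ has trivial mod $\ell$ cohomology for every $\ell$. Being simply connected and $\pi$-finite, it is contractible. So $Y$ is aspherical and $X$ is a 2-type.

Proposition \ref{quillen}(b) now shows that all the groups $H$ are trivial. Hence $\widetilde Y$ is equivalent to the order complex of the poset of pairs $(p,C)$, where $C$ is a component of $\widetilde G(p)$. The group $\Gamma$ acts on this contractible complex. The stabilisers of vertices are images of fundamental groups of components of the $G(p)$, so are finite. There are finitely many orbits of simplices, because a simplex is determined by its least vertex and a chain in the finite poset.
\end{proof}

In particular the $\pi$-finite spaces modelled by finite double groupoids are exactly the $\pi$-finite 2-types. On the other hand $K(\Gamma,1)$ is modelled by a finite slim double groupoid whenever $\Gamma$ is a hyperbolic group, by the Rips complex \cite{BH}, or is $SL_n(\Z)$, by the well-rounded retract \cite{As}.

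\section{Examples}

The first two examples show how the resolution \eqref{resolution} is used in calculations. The last two show some limits on what finite double groupoids can do, and on what can be decided about them.

\begin{example}
Let $L$ and $M$ be non-trivial groups. Let $D$ have one object, horizontal group $L$, vertical group $M$, and only the identity squares on these arrows. There are two closed pairs, $(\{1\},L)<(M,\{1\})$. So $BD^0=BL\sqcup BM$, while $D^1$ is a point. Hence $BD\simeq BL\vee BM$. Thus the classifying space of the modular group $\Z/2*\Z/3$ is modelled by a double groupoid with four squares.\hfill$\Box$
\end{example}

\begin{example}
Let the objects of $D$ be the pairs $(i,j)$ of distinct elements of $\{0,\dots,d+1\}$. Let $D(I,J)$ consist of the pairs of maps from $I$ and $J$ to this set which have disjoint images. A closed pair at $(i,j)$ corresponds to a subset which contains $i$ but not $j$, and transport does not change this subset. The components of $D^k$ are contractible, and correspond to the chains of $k+1$ non-empty proper subsets. Therefore $BD\simeq S^d$. So there is no bound on the dimension in which the homotopy of a finite double groupoid can begin.\hfill$\Box$
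\end{example}

\begin{example}
Let $F$ be the constant diagram on a finite poset $P$ with value a point. The double groupoid of Section 4 has as objects the pairs $(p,\tau)$ of an element and a chain containing it. An array consists of a family of elements and a family of chains, with every element lying in every chain. Its classifying space is equivalent to the order complex of $P$.

So every finitely presented group is the fundamental group of a finite slim double groupoid, which can be computed from a presentation. By the Adian--Rabin theorem \cite{Ra}, no algorithm decides from the multiplication tables of a finite double groupoid whether its classifying space is simply connected.\hfill$\Box$
\end{example}

\begin{example}
The space $X=\Sigma\mathbb{R}P^\infty$ is the homotopy pushout of $\ast\leftarrow B\Z/2\to\ast$. By Corollary \ref{all} it is the classifying space of a finite triple groupoid. It is not the classifying space of a finite double groupoid.

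\begin{proof}
Suppose that $X\to Y$ has fibre $K(A,2)$ as in Theorem \ref{A}(c). Then $Y$ is simply connected. If a prime $\ell$ divides $|A|$, choose a non-zero class $\iota\in H^2(K(A,2);\F_\ell)$. Its powers are non-zero, and the powers $\iota^{\ell^j}$ are transgressive in the Serre spectral sequence.

The kernels of the maps $H^*(Y)\to E_r^{*,0}$ form an increasing sequence of ideals. This sequence is eventually constant, by Proposition \ref{quillen}(c). So for large $j$ the class $\iota^{\ell^j}$ survives, and is the restriction of a non-nilpotent class on $X$. This is impossible, since $X$ is a suspension. Hence $A=0$ and $X\simeq Y$.

For the same reason, Proposition \ref{quillen}(b) shows that all the groups in the diagram defining $Y$ are trivial. So $Y$ is equivalent to a finite complex. But $X$ has non-zero mod 2 cohomology in infinitely many degrees.
\end{proof}
\end{example}

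\end{document}
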